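\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\EE}{\mathbb E}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cV}{\mathcal V}\newcommand{\cR}{\mathcal R}\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}\newcommand{\cB}{\mathcal B}\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\Ot}{\mathcal O^{\mathrm t}}\newcommand{\bP}{\mathbf P}
\newcommand{\rH}{\mathrm H}\newcommand{\W}{\mathrm W}\newcommand{\Pre}{\mathrm{Pr}}
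\newcommand{\rev}{\mathrm{rev}}\newcommand{\pt}{\mathrm{pt}}\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Mor}{Mor}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\QC}{QC}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title[S-duality as an analytic Morita equivalence]{S-duality of quantum groups as an analytic Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study derived categories of representations of quantum groups in the Morita category of $\EE_2$-algebras, after extending scalars to bornological or aggregated vector spaces.
First, we prove S-duality for tori at every non-degenerate complex level.
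It follows that every non-degenerate pointed braided fusion category becomes Morita trivial, which is the $2$-shifted Stone--von Neumann theorem asked for by Scheimbauer and Van Dyke.
Secondly, we show that extension of scalars kills the anomaly of every action of a simply connected semisimple group on an invertible $\EE_2$-algebra.
Finally, we compute the anomaly of quantum Frobenius, find that it is non-zero algebraically, and prove that analytically Lusztig's quantum group at a root of unity is Morita equivalent to the classical dual group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The field theory defined by a braided monoidal $\infty$-category only depends on its class in the Morita category of $\EE_2$-algebras.
For the representations of a quantum group, this theory is the Betti form of Kapustin--Witten theory \cite{KW,BBJ}.
S-duality predicts that it does not change if we invert the level and pass to the Langlands dual group.
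Since the level can also be shifted by integers, S-duality predicts moreover that the theory at a root of unity is classical, i.e.\ defined by $\Rep(H)$ for a dual group $H$.

Quantum Frobenius writes the big quantum group as the equivariantization of the small one by such a group $H$.
A Morita equivalence over $\Rep(H)$ therefore meets two obstructions: the Witt class of the small quantum group, and the anomaly of the action.
Scheimbauer and Van Dyke \cite{SV} define this anomaly in the derived setting, and leave open whether it vanishes, already for tori.
They also propose to extend scalars to an analytic category $\cV$, and ask which Witt classes then become trivial.

We show that both obstructions vanish over $\cV$.
The quantum groups themselves are not completed in any way: Analysis is only needed to write down the Morita equivalences.

\subsection*{Quantum groups of tori}
Let $T$ be a torus with character lattice $\Lambda$, and let $\kappa$ be a symmetric bilinear form on $\Lambda\otimes\CC$.
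Write $\Rep(T_\kappa)$ for $\Lambda$-graded complexes, braided by the quadratic form $\exp(\pi i\kappa(\lambda,\lambda))$.

\begin{introthm}[Theorem \ref{thm:S}]\label{thm:A}
For every non-degenerate complex level $\kappa$, the $\EE_2$-algebras $\Rep(T_\kappa)$ and $\Rep(T^\vee_{-\kappa^{-1}})$ are Morita equivalent over $\cV$.
\end{introthm}

This is a $2$-shifted analogue of Rieffel's equivalence between the rotation algebras with angles $\theta$ and $1/\theta$ \cite{Rie}.
The equivalence is the category of modules over the Hopf algebra of entire functions of exponential type, and its invertibility comes from Mukai's duality for complex tori \cite{Muk}.
This requires a complex polarization, which cannot exist in odd rank.
We create one by adding an odd unimodular lattice, and remove that lattice again by sending its generators to $\CC[1]$.

\begin{introthm}[Corollary \ref{cor:SvN}]\label{thm:B}
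Every non-degenerate pointed braided fusion category is Morita trivial over $\cV$, whatever its central charge.
\end{introthm}

This answers the question with which \cite{SV} ends: The classes $a_V$ of \cite[Section 6.6]{SV} exist, and the element $g$, known there to satisfy $8g=0$, is zero.
It contrasts with the theory of fusion categories, where the Witt class obstructs topological boundary conditions \cite{FT}.
Earlier approaches to localizing Chern--Simons theory keep a $4$-dimensional anomaly \cite{FHLT}, use von Neumann algebras \cite{Hen}, or adjoin new objects to the target \cite{FST}.

\subsection*{Anomalies}
Let $H$ act on an invertible $\EE_2$-algebra $A$ in presentable stable $\CC$-linear categories.
Its \emph{anomaly} is the class $[A^H]-[\Rep(H)\otimes A]$ in the Witt group over $\Rep(H)$ \cite[Section 6.3]{SV}.

\begin{introthm}[Theorem \ref{thm:anomaly}]\label{thm:C}
If $H$ is semisimple and simply connected, then the anomaly of every action of $H$ on an invertible $\EE_2$-algebra vanishes over $\cV$.
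\end{introthm}

No finiteness is assumed of $A$.
We show that the anomaly is a combination of fractional second Chern classes, and trivialize these using Deligne's line bundle on $\Gm\times\Gm$ \cite{Del}.
The use of this bundle to refine $c_2$ goes back to Beilinson's regulator and to Brylinski--McLaughlin \cite{BM}.
The point here is that, although the bundle is transcendental, it defines an invertible module in $\cV$ over the ring of Laurent \emph{polynomials}.

\subsection*{Quantum Frobenius}
Let $G$ be simple and simply connected.
We consider the two standard families of roots of unity $q$, specified in Section \ref{sec:frob}.
The dual group is $H=G^\vee$ for the even family and $H=G$ for the odd one.

\begin{introthm}[Theorem \ref{thm:frob}]\label{thm:D}
The derived category $\Rep(G_q)$ of Lusztig's quantum group is invertible over $\Rep(H)$, and the anomaly of quantum Frobenius is non-zero.
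Nevertheless, there is a $\Rep(H)$-linear Morita equivalence of $\EE_2$-algebras
\[
\Rep(G_q)\otimes\cV\simeq\Rep(H)\otimes\cV \ .
\]
\end{introthm}

The same holds for the quantum groups of tori in \cite[Section 6.5]{SV}, whenever the small quantum group is non-trivial (Corollary \ref{cor:SvN} and Proposition \ref{prop:torus}).
In the abelian setting, relative invertibility is due to Kinnear \cite{Kin}, building on \cite{AG,BJSS,Neg}.

\subsection*{Outlook}
We do not treat non-abelian groups at irrational level; Theorems \ref{thm:A} and \ref{thm:D} suggest that Faddeev's modular double \cite{Fad} gives a Morita equivalence there.
We also do not decide whether all non-degenerate braided fusion categories become trivial over $\cV$.

\subsection*{Organization}
Section \ref{sec:Morita} fixes the coefficients and gives a criterion for Morita equivalence.
Section \ref{sec:tori} treats tori.
Section \ref{sec:Deligne} constructs the Deligne bundle, which is applied to anomalies in Section \ref{sec:anomalies} and to quantum groups in Section \ref{sec:frob}.

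\section{Higher Morita categories with analytic coefficients}\label{sec:Morita}

\subsection{Conventions}
We work over $\CC$ and write $e(t)=\exp(2\pi it)$.
Let $\Pre$ be the symmetric monoidal category of presentable stable $\CC$-linear $\infty$-categories, with unit $\Vect$.
An abelian tensor category gives an object of $\Pre$ by taking the unbounded derived category of its ind-completion.

For a commutative algebra $\cR$ in $\Pre$, let $\Mor_2(\cR)$ be the Morita category of $\EE_2$-algebras in $\Mod_\cR(\Pre)$; see \cite{SSS} and \cite[Section 2]{SV}.
A $1$-morphism $A\to B$ is an $A\otimes_\cR B^\rev$-central algebra, a $2$-morphism is a bimodule, and $\Omega^2\Mor_2(\cR)\simeq\Mod_\cR(\Pre)$.
We write $P(\cR)$ for the Picard $\infty$-groupoid of $\Mor_2(\cR)$, and $\W(\cR)=\pi_0P(\cR)$ for the Witt group.
All of these are functorial in $\cR$.

\subsection{Analytic coefficients}
A \emph{DFN space} is the strong dual of a nuclear Fr\'echet space.
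These form an ordinary symmetric monoidal category under the completed projective tensor product.

\begin{defn}\label{defn:V}
A \emph{category of analytic coefficients} is a commutative algebra $\cV$ in $\Pre$ with a fully faithful $\CC$-linear symmetric monoidal functor from DFN spaces which preserves countable direct sums and sends short exact sequences to fiber sequences.
\end{defn}

The basic example is the derived category of complete bornological spaces, with a cardinality bound.
DFN spaces are flat there, being sequential colimits of copies of $\ell^1$ \cite{PS,BKK}.
The same applies to the aggregated vector spaces of \cite[Section 6.6]{SV}, about which we use nothing beyond Definition \ref{defn:V}.
We fix such a $\cV$, and ``over $\cV$'' means after applying $-\otimes\cV$.

Mapping spaces between DFN objects of $\cV$ are discrete, and hence so are those between DFN modules over a DFN algebra.
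Structures on such objects can therefore be specified by the classical formulas, with no further coherence data.
This includes the coordinate rings of affine schemes of finite type, which have countable dimension.

\subsection{A criterion for Morita equivalence}
The following is a variant of \cite[Theorem 2.26]{BJSS}.

\begin{lem}\label{lem:criterion}
Let $C$ be an $A\otimes_\cR A'$-central algebra.
If $C$ is invertible as a $(C\otimes_{A'}C^\rev,A)$-bimodule and as a $(C\otimes_AC^\rev,A')$-bimodule, then $C\colon A\to(A')^\rev$ is an equivalence in $\Mor_2(\cR)$.
The first hypothesis holds provided that
\begin{enumerate}
\item the $A$-module $C$ is dualizable and has $A$ as a retract; and
\item left and right multiplication give an equivalence $C\otimes_{A'}C^\rev\to\End_A(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $1$-morphism $C$ has the adjoint $C^\rev$, and the two bimodules are the unit and counit \cite{GS}.
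A $2$-morphism is invertible exactly when tensoring with its underlying bimodule is an equivalence of module categories.
This proves the first claim.

Assume (1) and (2), and put $E=\End_A(C)\simeq C\otimes_AC^\vee$.
The evaluation $\Fun_A(C,N)\otimes_EC\to N$ is an equivalence for $N=C$, hence for its retract $N=A$.
So $C^\vee\otimes_EC\simeq A$, and $C^\vee$ is an inverse bimodule.
\end{proof}

\begin{lem}\label{lem:center}
Let $\cB$ be a finite tensor category with derived category $C$, and let $Z$ be the derived category of its Drinfeld center.
Then $C\colon Z\to\Vect$ is an equivalence in $\Mor_2(\Vect)$.
\end{lem}

\begin{proof}
We adapt the argument of \cite[Section 4.3]{SV}.
Write $\cB$ as the modules over the canonical algebra $a$ in $\cB\boxtimes\cB^\rev$; its center is then the category of $a$-bimodules \cite[Chapter 7]{EGNO}.
Tensoring with $a$ is exact and preserves projectives, so both descriptions persist on derived categories.
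Thus, with $C^e=C\otimes C^\rev$, the $C^e$-module $C\simeq\Mod_a(C^e)$ is dualizable and $Z\simeq\End_{C^e}(C)$.
In particular, $C\otimes_Z-$ is fully faithful.

The forgetful functor $C\to C^e$ has the right adjoint $-\otimes a^\vee$, which is continuous, $C^e$-linear and conservative.
By Barr--Beck--Lurie, $C^e\simeq\Mod_t(C)\simeq C\otimes_Z\Mod_t(Z)$ for an algebra $t$ in $Z$.
So $C^e$ lies in the image of $C\otimes_Z-$, and $C$ is an invertible $(C^e,Z)$-bimodule.

Consequently $C\otimes_Z\Fun_{C^e}(C,N)\simeq N$ for every $C$-bimodule $N$.
Take $N=\End(C)$, a bimodule via left multiplication $C\to\End(C)$.
Then $\Fun_{C^e}(C,N)=\End_C(C)=C^\rev$, so $C\otimes_ZC^\rev\simeq\End(C)$.
Finally, $C$ is compactly generated, and mapping out of the projective cover of the unit exhibits $\Vect$ as a retract of $C$.
Now apply Lemma \ref{lem:criterion}.
\end{proof}

\section{S-duality for tori}\label{sec:tori}

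For an abelian group $\Lambda$ with a quadratic form $Q\colon\Lambda\to\CC^\times$, let $\Vect_\Lambda^Q$ be the corresponding braided category of $\Lambda$-graded complexes \cite[Section 8.4]{EGNO}.
We write $\Vect_\Lambda^\kappa$ when $Q(\lambda)=e(\kappa(\lambda,\lambda)/2)$.
If $M\subset\Lambda$ lies in the radical of the double braiding, then $\Vect_M^Q$ is symmetric and $\Vect_\Lambda^Q$ is an $\EE_2$-algebra over it.

\begin{theorem}\label{thm:S}
Let $\Lambda$ be a lattice and $\kappa$ a non-degenerate symmetric bilinear form on $\Lambda_\CC$.
Put $\Lambda'=\{w\in\Lambda_\CC:\kappa(w,\Lambda)\subset\ZZ\}$ and $M=\Lambda\cap\Lambda'$.
Then
\[
\Vect_\Lambda^\kappa\otimes\cV\simeq\Vect_{\Lambda'}^{-\kappa}\otimes\cV
\qquad\text{in}\quad\Mor_2(\Vect_M^\kappa\otimes\cV) \ .
\]
\end{theorem}

Since $(\Lambda',\kappa)\cong(\Lambda^\vee,\kappa^{-1})$, this implies Theorem \ref{thm:A}.

\subsection{A Fourier--Mukai transform}
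A \emph{polarization} is a decomposition $\Lambda_\CC=L\oplus U$ into isotropic complex subspaces, both meeting $\Lambda_\RR$ trivially.
Suppose that one is given, and put $n=\dim L$.
For the real form $\operatorname{Im}\kappa$, the annihilator of $\Lambda_\RR$ is $\Lambda'_\RR$, while $L$ and $U$ are their own annihilators.
So it is also a polarization for $\Lambda'$, and both $\Lambda$ and $\Lambda'$ project isomorphically onto full lattices in $L$ and in $U$.
We write $w=w_L+w_U$, and $\chi_w(x)=e(\kappa(w,x))$ for $x\in L$.

Let $\cE$ be the algebra of entire functions on $L$ which are $O(\exp(N|x|))$ for some $N$.
The Fourier--Borel transform identifies $\cE$ with the dual of the space $\cO(U)$ of entire functions on $U$, sending $\chi_\eta$ to evaluation at $\eta\in U$.
So $\cE$ is DFN, the $\chi_\eta$ span a dense subspace, and $\cE\otimes\cE$ is the analogous algebra on $L\times L$.
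We denote it by $\cE(x,u)$, naming the variables, and similarly for more factors.
These algebras are preserved by affine changes of variables.

Let $K=\cE(x,u)$, with $\lambda\in\Lambda$ and $\lambda'\in\Lambda'$ acting by
\begin{equation}\label{eqn:K}
\begin{aligned}
(\lambda f)(x,u)&=\chi_\lambda(x)^{-1}f(x,u+\lambda_L) \ ,\\
(\lambda' f)(x,u)&=\chi_{\lambda'}(u)f(x+\lambda'_L,u) \ .
\end{aligned}
\end{equation}
The actions commute, because $\chi_\lambda(\lambda'_L)\chi_{\lambda'}(\lambda_L)=e(\kappa(\lambda,\lambda'))=1$.
For $z\in L$, let $\delta_z$ be the one-dimensional $\cE$-module given by evaluation at $z$.

\begin{lem}\label{lem:Mukai}
As a module over $\cE(x)\rtimes\Lambda'$ in $\cV$, the homotopy coinvariants $K_{h\Lambda}$ are induced from the $\cE(x)$-module $\delta_0[n]$.
\end{lem}

\begin{proof}
The coinvariants are computed by a finite Koszul complex.
It is dual to the Koszul complex of nuclear Fr\'echet spaces which computes $\rH^*(\Lambda,\cO(U\times U))$ for the action
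\[
\phi(\tau,\eta)\longmapsto e(\kappa(\eta,\lambda))\,\phi(\tau-\lambda_U,\eta) \ .
\]
Let $X$ be the compact complex torus $U/\Lambda_U$.
As $U\times U$ is Stein, this cohomology is $\rH^*(X\times U,\mathcal P)$, where $\mathcal P$ is the holomorphic family of flat line bundles $\mathcal P_\eta$ given by the characters $e(\kappa(\eta,-))$ of $\Lambda$.
Now
\[
\Pic^0(X)=\Hom(\Lambda,\CC^\times)/e(\kappa(L,-))=\Lambda_\CC/(\Lambda'+L)=U/\Lambda'_U \ ,
\]
so $\mathcal P$ is the pullback of the Poincar\'e bundle to the universal cover of $\Pic^0(X)$.
Its derived pushforward to $U$ is a sum of one-dimensional skyscrapers in degree $n$, one at each point of $\Lambda'_U$, as in \cite{Muk}.
Indeed, away from these points $\mathcal P_\eta$ is acyclic.
Near each of them, all Fourier modes of the relative Dolbeault complex but one are contractible, and the remaining one is the Koszul complex of local coordinates on $U$.

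Thus the cohomology is $\prod_{\eta\in\Lambda'_U}\rH^n(X,\mathcal P_\eta)$, in degree $n$.
The projections to the factors are continuous on cocycles, so the coboundaries are closed.
Hence all differentials have closed range, and the dual complex is equivalent in $\cV$ to its homology, a direct sum of lines indexed by $\Lambda'_U$.

The group $\Lambda'$ acts by translating $\eta$, so it permutes these lines simply transitively.
The algebra $\cE(x)$ commutes with multiplication by functions of $\eta$, so it preserves each line.
On the line at $\eta=0$, its exponentials act through translations of $X$ on $\rH^n(X,\cO)$, that is, trivially.
By density, this line is $\delta_0$.
\end{proof}

\begin{prop}\label{prop:FM}
The functor
\[
\Phi\colon\Mod_{\cE(x)\rtimes\Lambda'}(\cV)\longrightarrow\Mod_{\cE(u)\rtimes\Lambda}(\cV) \ ,
\qquad F\longmapsto(F\otimes_{\cE(x)}K)_{h\Lambda'}
\]
is an equivalence.
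\end{prop}

\begin{proof}
Define $\bar K$ by inverting both multipliers in \eqref{eqn:K}, and let $\bar\Phi$ be the resulting functor in the other direction.
The kernel of $\bar\Phi\Phi$ is $\cE(x,u,x')_{h\Lambda}$, where $\lambda$ translates $u$ and multiplies by $\chi_\lambda(x-x')^{-1}$.
Change variables from $x$ to $t=x-x'$.
Then the first of the two copies of $\Lambda'$ acts on $\cE(t,u)$ as in \eqref{eqn:K}, and the diagonal copy only translates $x'$.
By Lemma \ref{lem:Mukai}, the kernel is induced from the diagonal bimodule $\cE[n]$, along the diagonal $\Lambda'\to\Lambda'\times\Lambda'$.
This is the kernel of $\Id[n]$.
Exchanging $\Lambda$ and $\Lambda'$ exchanges $K$ and $\bar K$, so also $\Phi\bar\Phi\simeq\Id[n]$.
\end{proof}

\subsection{The Morita equivalence}

\begin{proof}[Proof of Theorem \ref{thm:S}]
In the first three steps we assume that there is a polarization.
Put $A=\Vect^\kappa_\Lambda\otimes\cV$, $A'=\Vect^\kappa_{\Lambda'}\otimes\cV$ and $\cR=\Vect_M^\kappa\otimes\cV$.

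\emph{Step 1: The central algebra.}
Addition on $L$ makes $\cE$ a cocommutative Hopf algebra, so $C=\Mod_\cE(\cV)$ has a convolution product $*$ with unit $\delta_0$.
For $w\in\Lambda_\CC$, let $\delta_w$ be $\delta_{w_L}$ with the half-braiding $\delta_w*F\to F*\delta_w$ given by the flip followed by the action of $\chi_w$ on $F$.
This is a half-braiding because $\chi_w$ is grouplike.
No higher coherences are needed, since all functors $C^{\otimes k}\to C$ involved have DFN kernels.

We have $\delta_w*\delta_{w'}=\delta_{w+w'}$, and the self-braiding of $\delta_w$ is $\chi_w(w_L)=e(\kappa(w,w)/2)$.
So we obtain a braided functor from $\Vect^\kappa_{\Lambda+\Lambda'}\otimes\cV\simeq A\otimes_\cR A'$ to the Drinfeld center of $C$.
We check (1) and (2) of Lemma \ref{lem:criterion}.
By symmetry, they then also hold with $A$ and $A'$ exchanged.

\emph{Step 2: Condition (1).}
An $A$-module is a $\cV$-linear category with an action of $\Lambda$.
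Since $C$ is dualizable over $\cV$, and invariants agree with coinvariants in $\Pre$, it is dualizable over $A$.
Let $\rho\colon C\to\cV$ restrict a module to the polynomial ring $\CC[L]\subset\cE$ and localize it at the origin.
Then $F\mapsto(\rho(\delta_{-\lambda}*F))_{\lambda\in\Lambda}$ is an $A$-linear functor $C\to A$.
It sends $\delta_0$ to the unit, because $\lambda_L\neq0$ for $\lambda\neq0$.
So $A$ is a retract of $C$.

\emph{Step 3: Condition (2).}
The category $C\otimes_{A'}C^\rev$ consists of modules over $\cE(x,y)\rtimes\Lambda'$, for the translations by $(\lambda'_L,-\lambda'_L)$.
The category $\End_A(C)$ consists of modules over $\cE(u,v)\rtimes\Lambda$, for the translations by $(\lambda_L,\lambda_L)$.
The functor between them sends $F\boxtimes F'$ to $F*(-)*F'$, so its kernel is $\cE*\cE*\cE=\cE(x,u,y)$, with $v=x+u+y$.

The $A'$-balancing moves $\delta_{\lambda'}$ from left to right past the middle factor.
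The $A$-linearity moves $\delta_\lambda$ from right to left past the first factor.
So the two groups act on the kernel by
\[
f\longmapsto\chi_{\lambda'}(u)f(x+\lambda'_L,u,y-\lambda'_L) \ ,
\qquad
f\longmapsto\chi_\lambda(x)^{-1}f(x,u+\lambda_L,y) \ .
\]
The variable $s=x+y=v-u$ is fixed by both.
Splitting it off identifies our functor with $\Id_{\Mod_{\cE(s)}}\otimes\Phi$, which is an equivalence by Proposition \ref{prop:FM}.

\emph{Step 4: Creating a polarization.}
Choose a basis $b_1,\dots,b_r$ of $\Lambda_\RR$ for which all leading principal minors of $\kappa$ are non-zero; this is a non-empty Zariski open condition.
Gram--Schmidt gives an orthogonal basis $f_j\in b_j+\sum_{i<j}\CC b_i$ of $\Lambda_\CC$.
Choose signs $\epsilon_j$ and $t_j\in\CC\setminus\RR$ with $\kappa(f_j,f_j)+\epsilon_jt_j^2=0$.
Let $N$ be the lattice with orthogonal basis $n_1,\dots,n_r$ of squares $\epsilon_j$.

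In $(\Lambda\oplus N)_\CC$, the spans of the $f_j+t_jn_j$ and of the $f_j-t_jn_j$ are isotropic and complementary.
Neither contains a non-zero real vector: If $a_j$ were its last non-zero coefficient, then both $a_j$ and $a_jt_j$ would be real.
So $\Lambda\oplus N$ is polarized.
As $N$ is unimodular, Steps 1--3 give a Morita equivalence between $\Vect_\Lambda^\kappa\otimes\Vect_N$ and $\Vect^{-\kappa}_{\Lambda'}\otimes\Vect_N$ over $\Vect^\kappa_M\otimes\Vect_N\otimes\cV$.

Here $\Vect_N$ is symmetric, and each $n_j$ has self-braiding $-1$.
Hence there is a symmetric monoidal functor $\Vect_N\to\Vect$ sending each $n_j$ to $\CC[1]$.
Base change along it proves the theorem.
\end{proof}

\subsection{The $2$-shifted Stone--von Neumann theorem}

\begin{cor}\label{cor:SvN}
Let $Q$ be a non-degenerate quadratic form on a finite abelian group $\Gamma$.
\begin{enumerate}
\item $\Vect_\Gamma^Q\otimes\cV$ is equivalent to the unit of $\Mor_2(\cV)$.
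\item More generally, if $\Gamma=\Lambda/\Lambda_0$, then $\Vect_\Lambda^Q\otimes\cV$ is equivalent to the unit of $\Mor_2(\Vect_{\Lambda_0}\otimes\cV)$.
\end{enumerate}
\end{cor}

\begin{proof}
Every such form is the discriminant form of an even lattice \cite[Theorem 1.10.1]{Nik}.
So there is an even lattice $(N,\kappa)$ with $N'/N\cong\Gamma$ and $Q(w)=e(-\kappa(w,w)/2)$.
By Theorem \ref{thm:S}, $\Vect_{N'}^{-\kappa}\otimes\cV$ is equivalent to the unit of $\Mor_2(\Vect_N\otimes\cV)$.
Lift $N'\to\Gamma$ to $N'\to\Lambda$.
This preserves the quadratic forms and exhibits $\Lambda$ as the pushout of $N'\leftarrow N\to\Lambda_0$.
Base change along $\Vect_N\to\Vect_{\Lambda_0}$ gives (2), and (1) is the case $\Lambda_0=0$.
\end{proof}

In \cite[Section 6.6]{SV} one asks for classes $a_V\in\W(\cV)$, additive in the real quadratic space $V$, such that $-a_{N\otimes\RR}$ is the class of the discriminant category of $N$ for each even lattice $N$.
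By (1), the unique solution is $a_V=0$.
In particular $g=-a_\RR$ vanishes.

\section{The Deligne line bundle}\label{sec:Deligne}

\subsection{Sectors}
Let $I\subset S^1$ be a finite union of closed arcs or points.
Let $\Ot(I)$ be the inductive limit, over open neighborhoods $I'$ of $I$ and over $N$, of the spaces of holomorphic functions on $\{x\in\CC^\times:x/|x|\in I'\}$ which are $O(|x|^N+|x|^{-N})$.
By Liouville's theorem, $\Ot(S^1)=\CC[x^{\pm1}]$.
By the Cauchy estimates we may use weighted $L^2$-norms instead, for which cofinally many transition maps are Hilbert--Schmidt.
So $\Ot(I)$ is a DFN algebra, and $\Ot(I)\otimes\Ot(J)$ is the analogous algebra on a product of sectors.

The next lemma is an elementary case of the theory of tempered holomorphic functions \cite{KS}.
We use it in the manner of \cite{CS}; a non-archimedean counterpart appears in \cite{BCV}.

\begin{lem}\label{lem:sectors}
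For closed arcs $I,J\neq S^1$, the following sequences are exact:
\begin{gather*}
0\to\Ot(I\cup J)\to\Ot(I)\oplus\Ot(J)\to\Ot(I\cap J)\to0 \ ,\\
0\to\Ot(I)\otimes\Ot(J)\xrightarrow{x_1-x_2}\Ot(I)\otimes\Ot(J)\to\Ot(I\cap J)\to0 \ .
\end{gather*}
\end{lem}

\begin{proof}
In the first sequence only surjectivity needs proof, and we may assume that neither arc contains the other.
Let $f$ be given on a closed sector $S$ slightly larger than one component of $I\cap J$.
One boundary ray $\gamma_I$ of $S$ avoids $I$, and the other, $\gamma_J$, avoids $J$.
Choose $x_0\in S^1\setminus S$, put $m(x)=(x-x_0)^{2k}x^{-k}$ for large $k$, and let
\[
F_I(x)=\frac{m(x)}{2\pi i}\int_{\gamma_I}\frac{f(t)\,dt}{m(t)(t-x)} \ ,
\]
and similarly $F_J$, with the boundary orientation.
On a sector around $I$ we have $|t-x|\geq c|t|$, so the integral is bounded and $F_I\in\Ot(I)$.
Likewise $F_J\in\Ot(J)$.
By Cauchy's formula, $F_I+F_J$ equals $f$ inside $S$ and $0$ outside.
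This proves surjectivity, in both sequences.

Multiplication by $x_1-x_2$ is clearly injective.
If $f(x_1,x_2)$ restricts to zero on the diagonal, then $f/(x_1-x_2)$ is holomorphic on slightly smaller sectors.
It has polynomial growth where $|x_1-x_2|\geq\varepsilon|x_2|$, and then everywhere by the maximum principle in $x_1$.
\end{proof}

The second sequence says that $\Ot(I)\otimes_{\CC[x^{\pm1}]}\Ot(J)\simeq\Ot(I\cap J)$ in $\cV$.
In particular, $\Ot(I)$ is an idempotent $\CC[x^{\pm1}]$-algebra.
By the first sequence, the algebras of a finite cover of $S^1$ by arcs are jointly conservative on modules.
Modules glue along any finite jointly conservative family of idempotent algebras \cite[Lecture V]{CS}, and such families are stable under base change and common refinement.
So modules in $\cV$ over $\Gm\times Y$, for $Y$ affine, can be glued from sectors.

\subsection{Line bundles with connection}
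For an affine scheme $X$ of finite type, let $\Pic_\cV(X)$ be the Picard $\infty$-groupoid of $\QC(X)\otimes\cV$.
It is a $1$-groupoid with automorphism groups $\cO(X)^\times$.
For $X$ smooth, a \emph{connection} on $\cL\in\Pic_\cV(X)$ is an isomorphism between its two pullbacks to the first-order neighborhood of the diagonal, restricting to the identity on $X$.
Objects with connection form an \'etale stack of Picard groupoids $\Pic_\cV^\nabla$, whose automorphism sheaf is the constant sheaf $\CC^\times$.

Taylor expansion identifies the two pullbacks of $\Ot(I)$ to the first-order neighborhood.
So connections can be given by $1$-forms on sectors, which transform by the usual rule.

\begin{prop}\label{prop:Deligne}
There is an object $\langle x,y\rangle\in\Pic^\nabla_\cV(\Gm^2)$ whose pullbacks $\langle f,h\rangle$ along pairs of units satisfy:
\begin{enumerate}
\item $\langle f,h\rangle$ is bimultiplicative up to isomorphism;
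\item $\langle f,1-f\rangle$ is trivial, whenever $f$ and $1-f$ are units;
\item for $c\in\CC^\times$, the object $\langle x,c\rangle\in\Pic_\cV^\nabla(\Gm)$ is trivial only if $c=1$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the formulas of \cite{Del}, and check that they have polynomial growth.
Each branch $z$ of $\log(x)/2\pi i$ on an arc $I$ belongs to $\Ot(I)$.
Over $\Ot(I)[y^{\pm1}]$ take the free module on a generator $s_z$, and set
\[
s_{z+1}=y\,s_z \ ,\qquad\nabla s_z=z\,\frac{dy}y\,s_z \ .
\]
These formulas are compatible, so they define $\langle x,y\rangle$ by gluing.

Multiplicativity in $y$ is clear.
For multiplicativity in $x$, cover $S^1\times S^1$ by products $I'\times I''$ of small arcs.
If $I'I''\subset I$, then $f\mapsto f(x'x'')$ maps $\Ot(I)$ to $\Ot(I')\otimes\Ot(I'')$.
So $\langle x'x'',y\rangle$ has local generators $s_{z'+z''}$, and $s_{z'+z''}\mapsto s_{z'}\otimes s_{z''}$ respects the gluing and the connections.

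For (2), it suffices to take $f=x$ on $\Gm\setminus\{1\}$.
Consider the exponentiated dilogarithm
\[
\phi(z)=\exp\Big(-\int_{i\infty}^zw\,d\log(1-e(w))\Big) \ .
\]
The integrand has residue $k$ at $k\in\ZZ$, so $\phi$ is meromorphic on $\CC$, with zeros and poles only where $x=e(z)=1$.
It satisfies $\phi(z+1)=\phi(z)/(1-x)$.
In a vertical strip, $\phi\to1$ as $\operatorname{Im}z\to+\infty$.
As $\operatorname{Im}z\to-\infty$, it is asymptotic to a non-zero multiple of $\exp(-\pi iz^2)$, whose modulus is $|x|^{-\operatorname{Re}z}$.
Hence $\phi$ is a unit in the DFN algebra $\Ot(I)[(1-x)^{-1}]$, and the sections $\phi(z)s_z$ glue to a flat trivialization.

For (3), a flat section of $\langle x,c\rangle$ is locally a constant multiple of $s_z$.
Continuing it around the circle multiplies it by $c$.
\end{proof}

\subsection{Fractional Chern classes}
From now on, sheaves and cohomology are taken on the \'etale site of smooth affine varieties, and $BH$ is the colimit of the nerve $H^\bullet$.
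Constant sheaves of $\QQ$-vector spaces have no higher cohomology there, while cohomology with coefficients in $\mu_\infty=e(\QQ/\ZZ)$ is singular cohomology.
In particular, $\rH^4(BH,\CC^\times)=\rH^4(BH,\mu_\infty)$ for connected $H$.
We call a class in this group \emph{fractional} if it lifts to the singular cohomology $\rH^4(BH(\CC);\QQ)$.

\begin{theorem}\label{thm:chern}
For $H$ semisimple, fractional classes lie in the kernel of the map
\[
\rH^4(BH,\mu_\infty)\longrightarrow\pi_0\Map(BH,B^3\Pic_\cV)
\]
induced by $B\mu_\infty\to B\Gm\to\Pic_\cV$.
\end{theorem}

\begin{proof}
The group $\rH^4(BH(\CC);\QQ)$ is spanned by the second Chern classes of the simple summands of the adjoint representation.
So we may assume $H=\mathrm{SL}_N$ with $N\geq3$, for which $\rH^4(BH,\CC^\times)\cong\QQ/\ZZ$.

\emph{Step 1: A boundary map.}
Let $\cK_2$ be the quotient of the sheaf $\Gm\otimes\Gm$ by the sections $f\otimes(1-f)$.
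It is a sheaf of $\QQ$-vector spaces.
Indeed, a tensor product of divisible groups is uniquely divisible, and the relations form a divisible subsheaf: If $f=h^n$, then $f\otimes(1-f)=n\sum_{\zeta^n=1}\zeta h\otimes(1-\zeta h)$.

Proposition \ref{prop:Deligne} gives a homomorphism from $\cK_2$ to the sheaf $\pi_0\Pic^\nabla_\cV$.
Composing with the Postnikov invariant of $\Pic_\cV^\nabla$ gives a map of sheaves of spectra
\[
\partial\colon\cK_2\longrightarrow B^2\CC^\times \ ,
\]
which becomes null in $B\Pic^\nabla_\cV$, hence in $B\Pic_\cV$.
It suffices to show that $\partial\colon\rH^2(BH,\cK_2)\to\rH^4(BH,\CC^\times)$ is surjective.

\emph{Step 2: The class $\partial(\frac1n\{x,y\})\in\rH^2(\Gm^2,\CC^\times)$ has order $n$.}
It is killed by $n$, since $\{x,y\}$ is represented by a global object.
Suppose that it is killed by $m$, so that $\frac mn\{x,y\}$ is represented by some $\cL\in\Pic^\nabla_\cV(\Gm^2)$.
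On the cover $y=w^n$, this object becomes $\langle x,w\rangle^m\otimes\mathcal N$ for a $\CC^\times$-torsor $\mathcal N$.
The deck transformations $w\mapsto\zeta w$ fix the isomorphism classes of $\cL$ and of $\mathcal N$.
So $\langle x,\zeta^m\rangle$ is trivial for all $\zeta\in\mu_n$, and $n$ divides $m$ by Proposition \ref{prop:Deligne}(3).

\emph{Step 3: Transgression.}
The sheaf $\cK_2$ is also the sheafification of algebraic $K_2$ \cite{vdK}.
So the Steinberg group gives a central extension $c\in\rH^2(BH,\cK_2)$, in which the commutator of lifts of $\operatorname{diag}(x,x^{-1},1,\dots)$ and $\operatorname{diag}(y,1,y^{-1},\dots)$ is $\{x,y\}$ \cite[Section 8]{Mil}.
These commuting matrices define a map $B\ZZ^2\times\Gm^2\to BH$.
Pulling back, and using that the top cell of $B\ZZ^2=S^1\times S^1$ splits off stably, we get maps
\[
\tau\colon\rH^{k+2}(BH,-)\longrightarrow\rH^k(\Gm^2,-) \ ,
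\]
natural in sheaves of spectra, which send a central extension to its commutator.
Thus $\tau\partial(c/n)=\pm\partial(\frac1n\{x,y\})$, and the order of $\partial(c/n)$ is divisible by $n$.
A subgroup of $\QQ/\ZZ$ containing such an element for every $n$ is the whole group.
\end{proof}

\section{Gauging and anomalies}\label{sec:anomalies}

Write $P(X)=P(\QC(X))$ and $P_\cV(X)=P(\QC(X)\otimes\cV)$, and let $\bP$ and $\bP_\cV$ be their \'etale sheafifications, in a large enough universe.
If $H$ acts on an invertible $A$, then $A^H$ is invertible over $\Rep(H)$ \cite[Section 6.2]{SV}.
Pulling back its anomaly to $H^\bullet$ gives a pointed map
\[
\alpha\colon BH\longrightarrow\bP \ .
\]

\subsection{Descent for Morita equivalences}

\begin{lem}\label{lem:descent}
For an affine algebraic group $H$, the map $\W(\Rep(H)\otimes\cV)\to\pi_0\Map(BH,\bP_\cV)$ is injective.
\end{lem}

\begin{proof}
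Let $Y\to X$ be an \'etale cover of affines, or $\pt\to BH$, with \v Cech nerve $Y^\bullet$.
We show that the mapping spaces of $\Mor_2(\QC(-)\otimes\cV)$ satisfy descent along it.
Then $P_\cV(X)\to\Tot P_\cV(Y^\bullet)$ is an inclusion of components.
The \'etale case shows that $P_\cV\to\bP_\cV$ is a monomorphism, and the case $X=BH$ then gives the lemma.

Fix $A$ and $B$ over $X$.
A $1$-morphism $A\to B$ is an algebra $C$ in the monoidal category $\cM$ of $A\otimes B^\rev$-modules.
By \cite[Theorem 4.8.4.1]{HA}, $C\mapsto\Mod_C(\cM)$ identifies the mapping space with a space of cocomplete $\cM$-module categories.
By \cite[Proposition 4.8.5.8]{HA}, such a category $\cX$ occurs if and only if there is a conservative continuous $\cM$-linear functor $\cX\to\cM$ with an $\cM$-linear left adjoint.

Module categories in $\Pre$ satisfy descent along $Y\to X$ \cite[Theorems 1.5.7 and 2.2.2]{G}.
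Hence so do bimodules, and it remains to show that a descent datum $\cX^\bullet$ of $1$-morphisms is effective.
Put $\cX=\Tot\cX^\bullet$, with its conservative projection $p\colon\cX\to\cX^0$.
The coface functors are extensions of scalars along affine maps.
For these, restriction of scalars is both a left and a right adjoint, and satisfies base change and the projection formula.
By \cite[Theorem 4.7.5.2]{HA} and its dual, $p$ therefore has $\cM$-linear left and right adjoints, each of which, followed by $p$, is $\QC(Y)\otimes_{\QC(X)}-$.

In particular the right adjoint is continuous and conservative, so it identifies $\cX^0$ with $\QC(Y)$-modules in $\cX$.
Thus $\cX$ pulls back to $\cX^\bullet$.
Finally, writing $\cM^0$ for the pullback of $\cM$ to $Y$, the composite $\cX\to\cX^0\to\cM^0\to\cM$ satisfies the criterion above.
\end{proof}

\subsection{Anomalies as cohomology classes}
For a torus $S$, the group $\rH^4(BS,\mu_\infty)$ consists of the $\mu_\infty$-valued quadratic forms on the cocharacter lattice.

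\begin{prop}\label{prop:coh}
\leavevmode
\begin{enumerate}
\item For $H$ a torus or semisimple, $\rH^4(BH,\mu_\infty)\to\pi_0\Map(BH,\bP)$ is injective.
\item Let $H$ be semisimple, with maximal torus $S$.
A pointed map $\alpha\colon BH\to\bP$ comes from $\rH^4(BH,\mu_\infty)$ if $H$ is simply connected, or if $\alpha|_{BS}$ comes from $\rH^4(BS,\mu_\infty)$.
The class is determined by its restriction to $BS$.
\end{enumerate}
\end{prop}

\begin{proof}
The sheaf $\bP$ is $4$-truncated, with $\pi_4=\Gm$ and $\pi_3=\ZZ$.
An invertible stable category over an affine scheme is the category of modules over a derived Azumaya algebra \cite{Ste}, and is therefore \'etale locally trivial \cite{Toen}.
So $\pi_2=0$.
We will need no information about $\pi_1$ and $\pi_0$.

The groups $\rH^j(H^p,\Gm)$ are torsion for $j>0$, and the units on $H^p$ are constant multiples of characters.
So $\Gm/\mu_\infty=\Gm\otimes\QQ$ has no cohomology on $BH$ in degrees $\geq2$, and $\rH^4(BH,\Gm)=\rH^4(BH,\mu_\infty)$.
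Similarly, $\rH^{j+1}(BH,\ZZ)=\rH^j(BH,\QQ/\ZZ)$ for $j\geq1$.

Now use the Postnikov tower of $\bP$, splitting off the base point.
The kernel in (1) is built from the reduced cohomology groups $\tilde\rH^0(BH,\pi_1)$, $\tilde\rH^1(BH,\pi_2)$ and $\tilde\rH^2(BH,\ZZ)$.
These vanish, as $H$ is connected.

The obstructions in (2) lie in $\tilde\rH^1(BH,\pi_1)=\Hom(H,\pi_1)$ and in $\rH^3(BH,\ZZ)=\rH^2(BH,\QQ/\ZZ)$.
The first group is zero: As an \'etale sheaf, $H$ is generated by its root subgroups, which consist of commutators.
The second is zero if $H$ is simply connected.
In general, $BH(\CC)$ is simply connected and $H/S$ has no odd cohomology, so the Serre spectral sequence shows that $\rH^j(BH,\QQ/\ZZ)\to\rH^j(BS,\QQ/\ZZ)$ is injective for $j=2,4$.
This gives the remaining claims.
\end{proof}

\begin{theorem}\label{thm:anomaly}
Let a semisimple group $H$ act on an invertible $\EE_2$-algebra $A$ in $\Pre$.
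Assume that $H$ is simply connected, or that $\alpha|_{BS}$ is the class of $e(\beta)$ for a Weyl-invariant rational quadratic form $\beta$.
Then
\[
A^H\otimes\cV\simeq\Rep(H)\otimes A\otimes\cV\qquad\text{in}\quad\Mor_2(\Rep(H)\otimes\cV) \ .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:coh}, $\alpha$ comes from a class in $\rH^4(BH,\mu_\infty)$.
This class is fractional: In the first case, $\rH_4(BH(\CC);\ZZ)$ is free.
In the second, $\rH^4(BH(\CC);\QQ)$ is the space of Weyl-invariant rational quadratic forms.
Since $\Omega^3\bP_\cV=\Pic_\cV$, the composite $B^4\mu_\infty\to\bP\to\bP_\cV$ factors through $B^3\Pic_\cV$.
So $\alpha$ becomes null in $\bP_\cV$ by Theorem \ref{thm:chern}, and we conclude by Lemma \ref{lem:descent}.
\end{proof}

\subsection{The anomaly for tori}
Let $\Lambda$ be a lattice, and let $Q$ be a non-degenerate quadratic form on a finite quotient $\Gamma=\Lambda/\Lambda_0$, with double braiding $b$.
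Then $S=\Hom(\Lambda_0,\Gm)$ acts on the invertible $\EE_2$-algebra $A_0=\Vect_\Gamma^Q$, with $A_0^S=\Vect_\Lambda^Q$ \cite[Section 6.5]{SV}.
Define a surjection $v\colon\Lambda_0^\vee\to\Gamma$ by
\[
b(v(\mu),\lambda)=e(\langle\mu,\lambda\rangle)\qquad\text{for all }\lambda\in\Lambda \ .
\]
The following parallels the description of the obstruction to graded extensions by the Pontryagin--Whitehead function in \cite{ENO}.
The sign depends only on conventions, and plays no role below.

\begin{prop}\label{prop:torus}
For this action, $\alpha$ is the class of the quadratic form $(Q\circ v)^{\pm1}$.
In particular, the anomaly is non-zero in $\W(\Rep(S))$ unless $\Gamma=0$.
\end{prop}

\begin{proof}
Put $\hat\Gamma=\Hom(\Gamma,\CC^\times)$, the group of monoidal automorphisms of $\Id_{A_0}$.
An $S$-torsor on $X$ lifts \'etale locally to $\Hom(\Lambda,\Gm)$, giving line bundles $\cL_\lambda$ for $\lambda\in\Lambda$.
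Sending $\lambda$ to $\cL_\lambda\otimes\bar\lambda$ identifies the pullback of $\Vect^Q_\Lambda$ with $\QC(X)\otimes A_0$, and two lifts differ by a $\hat\Gamma$-torsor.
So $\alpha$ is pulled back, along the map $BS\to B^2\hat\Gamma$ classifying the isogeny, from the map of spaces
\[
B^2\hat\Gamma\longrightarrow B\Aut(A_0)\longrightarrow P(\pt) \ .
\]

Let $E$ be the double delooping of the braided groupoid of invertible objects of $A_0$ in degree zero.
It has $\pi_2=\Gamma$, $\pi_3=\CC^\times$ and Postnikov invariant $Q$.
With $\cM=\Mod_{A_0}(\Pre)$, the space $E$ parametrizes a family of $\cM$-modules $\cX$, each equivalent to $\cM$.
Each $\cX$ is a Morita equivalence between $A_0$ and the $\EE_2$-algebra $\End(\Id_\cX)$.
These algebras define a map $E\to B\Aut(A_0)$, and the Morita equivalences give a null-homotopy of its composite to $P(\pt)$.

On $\pi_2$, this map sends an invertible object to its double braiding, so it lifts to a map $E\to B^2\hat\Gamma$ which is an isomorphism on $\pi_2$.
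Then $\rH^3(B^2\hat\Gamma;\ZZ)$ injects into $\rH^3(E;\ZZ)$, and $\rH^2(E;\ZZ)=0$.
As $\pi_2P(\pt)=0$ and $\pi_3P(\pt)=\ZZ$, the map $B^2\hat\Gamma\to P(\pt)$ and the null-homotopy therefore both lift to $B^4\CC^\times$.

The resulting map from $E$ to the fiber of $B^2\hat\Gamma\to B^4\CC^\times$ is an equivalence, since on $\pi_3$ it sends a scalar to the same scalar, acting as a $4$-morphism.
So $B^2\hat\Gamma\to B^4\CC^\times$ is the Postnikov invariant $Q^{\pm1}$, under $b\colon\Gamma\cong\hat\Gamma$.
On $\pi_2$, the map $BS(\CC)\to B^2\hat\Gamma$ is $\mu\mapsto e(\langle\mu,-\rangle)$, which gives the formula.
The last claim follows from Proposition \ref{prop:coh}(1).
\end{proof}

\section{Quantum groups at roots of unity}\label{sec:frob}

Let $G$ be simple and simply connected, with weight lattice $\Lambda$, lacing number $r$ and Cartan determinant $\Delta$.
Normalize the invariant form so that short roots have $(\gamma,\gamma)=2$, and let $\Lambda^*$ be the lattice dual to $\Lambda$.
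For coprime integers $a$ and $\ell>3r$, put
\[
\kappa=\tfrac a\ell(-,-) \ ,\qquad q=e(a/2\ell) \ .
\]
Let $\Rep(G_q)$ be the derived category of integrable modules over Lusztig's divided power quantum group \cite{Lus}, where the toral part of the braiding is $e(\kappa/2)$.
We assume that one of the following holds.
\begin{itemize}
\item \emph{Even case:} $r$ divides $\ell$, and $a$ is prime to $2\Delta$. Put $H=G^\vee$ and $\Lambda_0=\ell\Lambda^*$.
\item \emph{Odd case:} $\ell$ is prime to $2r\Delta$, and $2\Delta$ divides $a$. Put $H=G$ and $\Lambda_0=\ell\Lambda$.
\end{itemize}
Then $q$ has order $2\ell$, respectively $\ell$, and every root of unity of that order occurs.

In both cases, $\Lambda_0$ is contained in $\Lambda$ and in the $\kappa$-dual lattice $\Lambda'=\frac\ell a\Lambda^*$, with coprime indices.
So $\Lambda_0=\Lambda\cap\Lambda'$, and $Q(\lambda)=e(\kappa(\lambda,\lambda)/2)$, which is trivial on $\Lambda_0$, is non-degenerate on $\Gamma=\Lambda/\Lambda_0$.
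Let $d$ be the product, over the positive roots $\gamma$, of the orders of $q^{(\gamma,\gamma)}$.

We use the following results in the abelian setting \cite{AG,Neg}.
Quantum Frobenius identifies $\Rep(H)$ with the M\"uger center of the representations of $G_q$, and the maximal torus $S$ of $H$ has character lattice $\Lambda_0$.
The de-equivariantization, i.e.\ the representations of the small quantum group, is a non-degenerate finite braided tensor category of Frobenius--Perron dimension $|\Gamma|d^2$.
Let $A$ be its derived category.
Since $G_q$ has enough projectives and tensoring with $\cO(H)$ is exact, $A\simeq\Rep(G_q)\otimes_{\Rep(H)}\Vect$.
So $\Rep(G_q)\simeq A^H$ by \cite[Section 6.2]{SV}.

\begin{theorem}\label{thm:frob}
\leavevmode
\begin{enumerate}
\item $\Rep(G_q)$ is invertible in $\Mor_2(\Rep(H))$.
The map $\alpha$ comes from the unique class in $\rH^4(BH,\mu_\infty)$ restricting to $(Q\circ v)^{\pm1}$ on $BS$, and the anomaly is non-zero.
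\item $\Rep(G_q)\otimes\cV$ is equivalent to the unit of $\Mor_2(\Rep(H)\otimes\cV)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Reduction to the torus.}
We use the familiar description of the double of the small quantum Borel subalgebra, cf.\ \cite[Example 5.17]{LW} and \cite[Section 6]{CLR}.
The Chevalley generators $E_i$ generate a Hopf algebra $u^+$ of dimension $d$ in $\Vect_\Lambda^\kappa$.
Let $\dot\cB$ be the monoidal category of $\Lambda$-graded $u^+$-modules.
The trivial modules give a central functor $\Vect_\Lambda^{-\kappa}\to\dot\cB$.
The $R$-matrix makes restriction $\Rep(G_q)\to\dot\cB$ central, and these two functors centralize each other.
The generators $E_i$ and $F_i$ act by zero on Frobenius pullbacks, so on $\Rep(H)$ the second functor is restriction to $\Rep(S)=\Vect_{\Lambda_0}$.
Thus $\dot\cB$ defines a $1$-morphism $A^S\to\Vect_\Lambda^\kappa$ in $\Mor_2(\Rep(S))$.

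Its fiber at $\pt\to BS$ is a finite tensor category $\cB$ of dimension $|\Gamma|d$.
On abelian hearts, the braided tensor functor from $A\otimes A_0^\rev$ to the Drinfeld center of $\cB$ is an embedding, because its source is non-degenerate.
Both sides have dimension $|\Gamma|^2d^2$, so it is an equivalence.
By Lemma \ref{lem:center} and the invertibility of $A_0$, the fiber $\cB\colon A\to A_0$ is a Morita equivalence.

So $A$ is invertible, hence so is $A^H$.
Moreover $\dot\cB$ is invertible over each $S^p$, so the actions of $S$ on $A$ and on $A_0$ give the same map $BS\to\bP$.
Now (1) follows from Propositions \ref{prop:torus} and \ref{prop:coh}.

\emph{Step 2: The anomaly is fractional.}
The form $\kappa$ identifies $\Lambda_0^\vee$ with $\Lambda+\Lambda'$, and then $v(\lambda+\lambda')$ is the class of $\lambda$.
Choose an integer $m$ which is $1$ modulo $[\Lambda:\Lambda_0]$ and $0$ modulo $[\Lambda':\Lambda_0]$.
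Then $m\mu\in\Lambda$ represents $v(\mu)$, so
\[
Q(v(\mu))=e\big(m^2\kappa(\mu,\mu)/2\big) \ .
\]
The exponent is a Weyl-invariant rational quadratic form, so Theorem \ref{thm:anomaly} applies.
Combining it with Step 1 and Corollary \ref{cor:SvN}, we get
\[
\Rep(G_q)\otimes\cV\simeq\Rep(H)\otimes A\otimes\cV\simeq\Rep(H)\otimes A_0\otimes\cV\simeq\Rep(H)\otimes\cV \ .\qedhere
\]
\end{proof}

\end{document}
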